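\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\bomega}{\boldsymbol{\omega}}
\newcommand{\bPhi}{\boldsymbol{\Phi}}

\title{The Inviscid Josephson--Anderson Relation\\ from the Momentum Balance Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quan and Eyink showed that the Josephson--Anderson relation for the drag on a solid body persists for weak Euler solutions arising at zero viscosity. We give a short, self-contained proof, in which the momentum balance is applied to three explicit test fields. These yield in turn the local balance of interaction energy, the limit of the skin friction, and the drag relation. The drag relation follows from $L^2$ convergence of the velocity alone, with no hypothesis on the pressure. For the limit of the skin friction, the original proof tacitly requires that kinetic energy not concentrate at the wall. This is automatic under the hypothesis of the drag relation. Without it we obtain that limit only up to an explicit remainder, and an example shows that the original argument cannot remove this remainder.
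\end{abstract}

\section{Introduction}

\subsection{Josephson--Anderson Relation for the Drag on a Body}

Let $B\subset\mathbb R^3$ be a compact body with $C^\infty$ boundary and connected exterior $\Omega$, and let $\bn$ be the unit normal directed into $\Omega$. D'Alembert's flow with constant velocity $\bV$ at infinity is the harmonic gradient $\bu_\phi=\nabla\phi$ with $\bu_\phi\cdot\bn=0$ on $\partial B$. Its pressure satisfies $p_\phi+\frac12|\bu_\phi|^2=\text{const}$ and produces no drag. For a Navier--Stokes solution $(\bu^\nu,p^\nu)$ with vorticity $\bomega^\nu$, all of the drag is therefore due to the rotational fields $\bu^\nu_\omega=\bu^\nu-\bu_\phi$ and $p^\nu_\omega=p^\nu-p_\phi$. These obey
\begin{equation}\label{NS}
\partial_t\bu_\omega^\nu+\nabla\cdot\bT(\bu_\omega^\nu)+\nabla p_\omega^\nu=\nu\Delta\bu^\nu,
\qquad \nabla\cdot\bu_\omega^\nu=0,\qquad \bu^\nu|_{\partial B}=\mathbf 0,
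\end{equation}
where
\[
\bT(\bv):=\bv\otimes\bv+\bv\otimes\bu_\phi+\bu_\phi\otimes\bv .
\]
With mass density $\rho$ and skin friction $\btau_w^\nu=\nu\,\partial\bu^\nu/\partial n=\nu\bomega^\nu\times\bn$, the power lost to drag is
\[
D^\nu=\rho\int_{\partial B}(\btau_w^\nu-p_\omega^\nu\bn)\cdot\bV\,dA .
\]
Building on work of Huggins \cite{Huggins}, Eyink \cite{Eyink} derived the Josephson--Anderson relation, which may be written as
\begin{equation}\label{JAnu}
D^\nu=-\rho\int_\Omega\nabla\bu_\phi:\bu_\omega^\nu\otimes\bu_\omega^\nu\,dV
+\rho\int_{\partial B}\bu_\phi\cdot\btau_w^\nu\,dA .
\end{equation}
The main theorem of Quan and Eyink \cite[Theorem 1]{QE} carries \eqref{JAnu} to the limit $\nu\to0$, together with a local balance for the interaction energy $\bu_\omega^\nu\cdot\bu_\phi$. That theorem is the subject of this paper.

\subsection{Prior Work}

The proof in \cite{QE} starts from three earlier results. Two come from \cite{Eyink}: the viscous balance of interaction energy, and the relation \eqref{JAnu}, whose derivation uses far-field asymptotics of the viscous flow. The third is the convergence of the wall stress, which is Theorem 1 of the companion paper \cite{QEmom} and involves passing to the limit in the pressure near the wall. The later account \cite{QEws} builds on the same results.

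None of the three is assumed here. We use only integration by parts and classical facts about the exterior Neumann problem. The saving comes from the order of the argument. We first define the wall stress from the Euler solution, which makes the local energy balance an instance of that definition. After that, the viscous equation is needed only with divergence-free test fields. The viscous pressure then never has to be controlled, either at the wall or at infinity.

The individual devices are known. Computing forces by testing with an auxiliary potential flow goes back at least to Quartapelle and Napolitano \cite{QN} and Howe \cite{Howe}. Our wall stress is a normal trace in the sense of divergence-measure fields \cite{Silhavy,CCT}. Extending boundary data as a curl is the construction of Hopf \cite{Hopf} and Kato \cite{Kato}; for the related role of skin friction in the inviscid limit, see \cite{BT,Kelliher}. Closest to our treatment of the pressure is Feireisl et al.\ \cite[\S4.3.1]{FKNNS}, who, for compressible flow, split a tangential test field into a solenoidal field and a field vanishing on the wall.

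\subsection{Results on Interaction Energy and Drag}

\emph{Test functions} $\varphi$ and \emph{test fields} $\bPhi$ are smooth and compactly supported in $\bar\Omega\times(0,T)$, so they need not vanish on the wall. A test field is \emph{tangential} if $\bPhi\cdot\bn=0$ on $\partial B$. We write $\iint$ for the integral over $\Omega\times(0,T)$ and $\langle\cdot,\cdot\rangle$ for the pairing on $\partial B\times(0,T)$, in which test functions and fields stand for their boundary values. Let $d$ be the distance to $\partial B$ and $\Omega_\epsilon=\{\bx\in\Omega:d(\bx)<\epsilon\}$. Of a strong solution of \eqref{NS} we need only that $\bu^\nu\in L^2_tH^2_x\cap H^1_tL^2_x$ and $p_\omega^\nu\in L^1_tH^1_x$ locally in $\bar\Omega\times(0,T)$.

For limit fields $(\bu_\omega,p_\omega)$, put $\bu=\bu_\phi+\bu_\omega$ and
\begin{equation}\label{L}
L(\bPhi):=\iint\big[\bu_\omega\cdot\partial_t\bPhi+\bT(\bu_\omega):\nabla\bPhi+p_\omega\nabla\cdot\bPhi\big].
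\end{equation}

\begin{theorem}\label{main}
Let $(\bu_\omega^\nu,p_\omega^\nu)$ be strong solutions of \eqref{NS}. Suppose that, for every compact $K\subset\Omega$ and for some $\epsilon>0$,
\begin{gather}
\bu_\omega^\nu\to\bu_\omega\ \text{ in }L^2(K\times(0,T)),\qquad
p_\omega^\nu\to p_\omega\ \text{ in }L^1(K\times(0,T)),\label{H1}\\
\sup_\nu\Big(\|\bu_\omega^\nu\|_{L^2(\Omega_\epsilon\times(0,T))}
+\|p_\omega^\nu\|_{L^1(\Omega_\epsilon\times(0,T))}\Big)<\infty .\label{H2}
\end{gather}

\noindent{\rm(a)} The pair $(\bu_\omega,p_\omega)$ is a weak solution of
\[
\partial_t\bu_\omega+\nabla\cdot\bT(\bu_\omega)+\nabla p_\omega=\mathbf 0,\qquad\nabla\cdot\bu_\omega=0 .
\]
The formula $\langle\btau_w,\bPhi\rangle:=L(\bPhi)$, for tangential $\bPhi$, defines a tangential vector distribution $\btau_w$ on $\partial B\times(0,T)$. We set $\langle\bu_\phi\cdot\btau_w,\varphi\rangle:=\langle\btau_w,\varphi\bu_\phi\rangle$.

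\medskip\noindent{\rm(b)} For every test function $\varphi$,
\begin{multline}\label{balance}
-\iint\partial_t\varphi\,(\bu_\omega\cdot\bu_\phi)
-\iint\nabla\varphi\cdot\Big[(\bu_\omega\cdot\bu_\phi)\bu+p_\omega\bu_\phi
+\big(\tfrac12|\bu_\phi|^2+p_\phi\big)\bu_\omega\Big]\\
=-\langle\bu_\phi\cdot\btau_w,\varphi\rangle
+\iint\varphi\,\nabla\bu_\phi:\bu_\omega\otimes\bu_\omega .
\end{multline}

\noindent{\rm(c)} If the local convergence of the velocity holds up to the wall, that is,
\begin{equation}\label{W}
\bu_\omega^\nu\to\bu_\omega\ \text{ in }L^2(\Omega_\epsilon\times(0,T)),
\end{equation}
then for every tangential test field $\bPhi$ and every test function $\varphi$,
\begin{equation}\label{friction}
\langle\btau_w^\nu,\bPhi\rangle\to\langle\btau_w,\bPhi\rangle,\qquad
\iint\varphi\,\bu_\phi\cdot\nu\nabla\times\bomega^\nu\to\langle\bu_\phi\cdot\btau_w,\varphi\rangle .
\end{equation}
Without \eqref{W}, these limits hold after subtracting from the left sides $\mathcal R^\nu(\bPhi)$ and $\mathcal R^\nu(\varphi\bu_\phi)$ respectively, where $\mathcal R^\nu$ is the Reynolds-stress term \eqref{R} below.

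\medskip\noindent{\rm(d)} If
\begin{equation}\label{G}
\bu_\omega^\nu\to\bu_\omega\ \text{ in }L^2(\Omega\times(0,T)),
\end{equation}
then \eqref{friction} holds and $D^\nu$ converges in $\mathcal D'((0,T))$. For $\chi\in C_c^\infty((0,T))$,
\begin{equation}\label{JA}
\lim_{\nu\to0}\int_0^T\chi D^\nu\,dt
=-\rho\iint\chi\,\nabla\bu_\phi:\bu_\omega\otimes\bu_\omega
+\rho\langle\bu_\phi\cdot\btau_w,\chi\otimes1\rangle .
\end{equation}
\end{theorem}

Taking $\varphi=\mathbf{Ext}(\psi)$ in \eqref{friction}, for any operator $\mathbf{Ext}$ extending boundary test functions $\psi$, gives the limit written in \cite{QE} as $\mathbf{Ext}^*[\bu_\phi\cdot\nu\nabla\times\bomega^\nu]\to\bu_\phi\cdot\btau_w$.

\begin{remark}
The pressure hypotheses are needed only for (a) and (b). The proof shows that \eqref{W} alone makes $\btau_w^\nu$ converge, and that \eqref{G} alone gives \eqref{JA} with $\btau_w=\lim\btau_w^\nu$.
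\end{remark}

\begin{remark}[Comparison with the original statement]
Under \eqref{G}, which is the hypothesis of \cite{QE} for the Josephson--Anderson relation, Theorem \ref{main} gives every conclusion of \cite[Theorem 1]{QE}. It also gives all of the local conclusions if the $L^2_{\rm loc}$ convergence assumed there is understood up to the wall, as in \eqref{W}.

However, \cite[Remark 1]{QEmom} understands ``local'' in the interior sense \eqref{H1}. On that reading \cite{QE} claims \eqref{friction} from \eqref{H1}--\eqref{H2} alone. \emph{We do not prove that claim, and its original proof has a gap.} Section 3.1 of \cite{QE} uses strong $L^2$ convergence on sets touching the wall, which is \eqref{W}, and refers for it to \cite[Lemma 1]{QEmom}. But interior convergence and a uniform bound do not prevent concentration. The functions $\nu^{-1}1_{\Omega_\nu}$ show that the lemma fails for the exponent $1$, the case needed for $\bu_\omega^\nu\otimes\bu_\omega^\nu$ and for $p_\omega^\nu$.

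Our proof closes this gap for the pressure. For the velocity, (c) shows that the first limit in \eqref{friction} holds exactly when $\mathcal R^\nu(\bPhi)\to0$. By H\"older's inequality, \eqref{W} follows from \eqref{H1} and a uniform bound in $L^q(\Omega_\epsilon\times(0,T))$ with any $q>2$. Such a bound is assumed in \cite[Theorem 4]{QE} and in the later formulation \cite[Theorem 1]{QEws}.
\end{remark}

The proofs of Theorem 1 in \cite{QE} and in \cite{QEmom} use the momentum equation only against fixed test fields, so they are unaffected by a force which tends to zero against every such field. The following example, which is not needed for Theorem \ref{main}, shows that no argument of this kind gives \eqref{friction} from \eqref{H1}--\eqref{H2}.

\begin{proposition}\label{example}
Let $B$ be the unit ball and $\bV=\mathbf e_3$. There are smooth solutions of \eqref{NS} with an added force $\mathbf f^\nu$ such that $\iint\mathbf f^\nu\cdot\bPhi\to0$ for every test field $\bPhi$, and \eqref{H1}--\eqref{H2} hold with $(\bu_\omega,p_\omega)=(\mathbf 0,0)$, but
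\[
\bu_\phi\cdot\btau_w^\nu=-\tfrac23x_3|\bu_\phi|^2\quad\text{for all }\nu .
\]
Thus \eqref{friction} fails, and so does \eqref{balance} with $\lim\btau_w^\nu$ in place of $\btau_w$.
\end{proposition}

Whether unforced solutions can behave in this way is left open.

\section{Preliminaries}

Fix a smooth $\theta:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. After decreasing $\epsilon$, we may assume that $d$ is smooth on $\bar\Omega_\epsilon$.

\subsection{Solenoidal extension}

Let $b=(1-\theta(3d/\epsilon))\,d$, so that $b=0$ and $\nabla b=\bn$ on $\partial B$. For a tangential test field $\bPhi$, put
\begin{equation}\label{S}
S\bPhi:=\nabla\times(b\,\bPhi\times\nabla b).
\end{equation}
This is a divergence-free test field which vanishes for $d\ge\epsilon$. On the wall it equals $\bn\times(\bPhi\times\bn)=\bPhi$.

\subsection{Potential flow}\label{pot}

We use the following classical facts \cite[Chapters 2, 3 and 7]{Folland}. The exterior Neumann problem with smooth data has a unique harmonic solution vanishing at infinity, and this solution lies in $C^\infty(\bar\Omega)$. If the data have zero mean, its derivatives of order $k\ge0$ are $O(|\bx|^{-2-k})$. The solution with data $\bV\cdot\bn$ is $\bV\cdot\bx-\phi$. Hence
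\[
\bw:=\bV-\bu_\phi=\nabla(\bV\cdot\bx-\phi)
\]
is smooth on $\bar\Omega$, harmonic and divergence-free, with $\nabla^k\bw=O(|\bx|^{-3-k})$.

We shall cut off $\bw$ without creating divergence. Outside a ball about the origin containing $B$, let $\bA(\bx)=\int_1^\infty s\,\bx\times\bw(s\bx)\,ds$, as in the Poincar\'e lemma. Then $\nabla^k\bA=O(|\bx|^{-2-k})$. The curl of the integrand is $-\partial_s[s^2\bw(s\bx)]$, so $\nabla\times\bA=\bw$. For large $R$ put $\zeta_R=1-\theta(|\bx|/R)$ and
\[
\bw_R:=\bw\ \text{ for }|\bx|\le R,\qquad \bw_R:=\nabla\times(\zeta_R\bA)\ \text{ for }|\bx|\ge R .
\]
This field is smooth, divergence-free and of bounded support, and uniformly in $R$
\begin{equation}\label{wR}
|\nabla^k\bw_R|\le C_k(1+|\bx|)^{-3-k}.
\end{equation}

Finally, for any vector $\bv$ we have $\bT(\bv)\bu_\phi=(\bv\cdot\bu_\phi)(\bv+\bu_\phi)+|\bu_\phi|^2\bv$. Since $\nabla\bu_\phi$ is symmetric, also $\bT(\bv):\nabla\bu_\phi=\nabla\bu_\phi:\bv\otimes\bv+\bv\cdot\nabla|\bu_\phi|^2$. The product rule then gives, for any smooth $\varphi$,
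\begin{equation}\label{alg}
\bT(\bv):\nabla(\varphi\bu_\phi)
=(\bv\cdot\bu_\phi)(\bv+\bu_\phi)\cdot\nabla\varphi
+\varphi\,\nabla\bu_\phi:\bv\otimes\bv
+\bv\cdot\nabla\big(\varphi|\bu_\phi|^2\big).
\end{equation}

\section{Proof of Theorem \ref{main}}

Let $\bPhi$ be any test field. Since $\bu^\nu$ vanishes on the wall and $\bn$ points into $\Omega$, Green's formula reads
\begin{equation}\label{green}
-\nu\iint\Delta\bu^\nu\cdot\bPhi=\langle\btau_w^\nu,\bPhi\rangle-\nu\iint\bu^\nu\cdot\Delta\bPhi .
\end{equation}
On the wall $\bu_\omega^\nu\cdot\bn=\bu_\phi\cdot\bn=0$, and so $\bT(\bu_\omega^\nu)\bn=\mathbf 0$. Testing \eqref{NS} with $\bPhi$ therefore gives the momentum balance
\begin{equation}\label{mom}
\langle\btau_w^\nu-p_\omega^\nu\bn,\bPhi\rangle
=\iint\big[\bu_\omega^\nu\cdot\partial_t\bPhi+\bT(\bu_\omega^\nu):\nabla\bPhi
+p_\omega^\nu\nabla\cdot\bPhi+\nu\bu^\nu\cdot\Delta\bPhi\big].
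\end{equation}

By \eqref{H1}, \eqref{H2} and Fatou's lemma, $\bu_\omega\in L^2$ and $p_\omega\in L^1$ on bounded subsets of $\Omega\times(0,T)$. On these sets $\bu_\omega^\nu$ is bounded in $L^2$ and converges away from the wall, so $\bu_\omega^\nu\rightharpoonup\bu_\omega$ weakly in $L^2$. The divergence theorem and this weak convergence give
\begin{equation}\label{orth}
\iint\bu_\omega^\nu\cdot\nabla g=0=\iint\bu_\omega\cdot\nabla g\qquad\text{for every test function }g .
\end{equation}

\subsection{Proof of (a): the wall stress}

If $\bPhi$ is supported away from the wall, then \eqref{mom} and \eqref{H1} give $L(\bPhi)=0$. Together with \eqref{orth}, this says that $(\bu_\omega,p_\omega)$ is a weak solution.

Suppose next only that $\bPhi$ vanishes on the wall, so that $|\bPhi|\le Cd$. The fields $\theta(d/h)\bPhi$ are supported away from the wall. As $h\to0$, their first derivatives stay bounded and converge pointwise in $\Omega\times(0,T)$ to those of $\bPhi$. By dominated convergence, $L(\bPhi)=0$ again.

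Hence $L(\bPhi)$ depends only on the boundary values of $\bPhi$. Extending these values constantly along normals, with a fixed cutoff, bounds $|L(\bPhi)|$ by a constant times their $C^1$ norm. Thus $\btau_w$ is a well-defined distribution.

\subsection{Proof of (b): the test field $\varphi\bu_\phi$}

By definition $\langle\bu_\phi\cdot\btau_w,\varphi\rangle=L(\varphi\bu_\phi)$. Insert \eqref{alg} with $\bv=\bu_\omega$. Its last term integrates to zero by \eqref{orth}, leaving
\[
\langle\bu_\phi\cdot\btau_w,\varphi\rangle
=\iint\Big[\partial_t\varphi\,(\bu_\omega\cdot\bu_\phi)
+\nabla\varphi\cdot\big((\bu_\omega\cdot\bu_\phi)\bu+p_\omega\bu_\phi\big)
+\varphi\,\nabla\bu_\phi:\bu_\omega\otimes\bu_\omega\Big].
\]
This is \eqref{balance}, because the term there containing the constant $\frac12|\bu_\phi|^2+p_\phi$ also vanishes by \eqref{orth}.

\subsection{Proof of (c): the test field $S\bPhi$}

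Apply \eqref{mom} to $S\bPhi$. Both pressure terms drop out, and the left side is $\langle\btau_w^\nu,\bPhi\rangle$. With $\br^\nu=\bu_\omega^\nu-\bu_\omega$ we have
\[
\bT(\bu_\omega^\nu)=\bT(\bu_\omega)+\br^\nu\otimes\bu+\bu\otimes\br^\nu+\br^\nu\otimes\br^\nu .
\]
The terms linear in $\br^\nu$ tend to zero by weak convergence, and the viscous term is $O(\nu)$. Therefore
\begin{equation}\label{R}
\langle\btau_w^\nu,\bPhi\rangle=L(S\bPhi)+\mathcal R^\nu(\bPhi)+o(1),
\qquad \mathcal R^\nu(\bPhi):=\iint\br^\nu\otimes\br^\nu:\nabla S\bPhi .
\end{equation}
Here $L(S\bPhi)$ contains no pressure, and it equals $\langle\btau_w,\bPhi\rangle$ by (a). Under \eqref{W} we have $\mathcal R^\nu(\bPhi)\to0$. This proves the claims about the first limit in \eqref{friction}. Those about the second follow, since $\nabla\times\bomega^\nu=-\Delta\bu^\nu$ and \eqref{green} give
\[
\iint\varphi\,\bu_\phi\cdot\nu\nabla\times\bomega^\nu=\langle\btau_w^\nu,\varphi\bu_\phi\rangle+O(\nu).
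\]

\subsection{Proof of (d): the test field $\chi(\bV-\bu_\phi)$}

Fix $\nu$ and apply \eqref{mom} to $\chi\bw_R$. The volume pressure term drops out, and on the wall $\bw_R=\bV-\bu_\phi$. Since $\bu_\omega^\nu\in L^2(\Omega\times(0,T))$ and $\bu_\phi$ is bounded, \eqref{wR} lets us send $R\to\infty$ by dominated convergence. Using $\Delta\bw=\mathbf 0$, and then \eqref{alg} with $\varphi=1$, we find
\begin{align*}
\frac1\rho\int_0^T\chi D^\nu\,dt-\langle\btau_w^\nu,\chi\bu_\phi\rangle
&=\iint\big[\chi'\,\bu_\omega^\nu\cdot\bw-\chi\,\bT(\bu_\omega^\nu):\nabla\bu_\phi\big]\\
&=-\iint\chi\,\nabla\bu_\phi:\bu_\omega^\nu\otimes\bu_\omega^\nu+\iint\bu_\omega^\nu\cdot\nabla g,
\end{align*}
where $g=\chi'\,(\bV\cdot\bx-\phi)+\chi\,(|\bV|^2-|\bu_\phi|^2)$. By Section \ref{pot}, both $g$ and $\nabla g$ are square integrable. Hence $\nabla(\zeta_Rg)\to\nabla g$ in $L^2$, and the last integral vanishes by \eqref{orth}. This proves \eqref{JAnu} as an identity of distributions in time.

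Now let $\nu\to0$. The quadratic term converges by \eqref{G}, because $\nabla\bu_\phi$ is bounded. The friction term converges by (c), because \eqref{G} implies \eqref{W}. This gives \eqref{JA}. \qed

\section{Proof of Proposition \ref{example}}

The example is a thin swirling layer whose centrifugal force is borne by the wall. Let $\bz=\mathbf e_3\times\bx$, $\bx_\perp=(x_1,x_2,0)$ and $\bn=\bx/|\bx|$. For the unit ball,
\[
\bu_\phi=\nabla\times\bA_0,\qquad \bA_0=\tfrac12(1-|\bx|^{-3})\,\bz=O(d),
\]
and $\bu_\phi=\frac32(\mathbf e_3-x_3\bn)$ on $\partial B$. With $\ba=-\frac23x_3\bu_\phi$, it follows that
\begin{equation}\label{split}
\bx_\perp=\ba+|\bx_\perp|^2\bn\qquad\text{on }\partial B .
\end{equation}
Choose $\gamma\in C_c^\infty((1,2))$ with $\int\gamma^2=1$. For $0<\nu<1$ write $s=d/\nu$ and define the stationary fields
\begin{align*}
\bu^\nu&=\nabla\times\Big[\theta(s)\bA_0+\tfrac12\nu s^2(1-\theta(s))\,\ba\times\bn\Big]+\nu^{-1/2}\gamma(s)\,\bz,\\
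p_\omega^\nu&=-(1-\theta(s))\,|\bx_\perp|^2 .
\end{align*}
The velocity is divergence-free. For $d<\nu$ it equals $(d/\nu)\,\bn\times(\ba\times\bn)+(d^2/2\nu)\,\nabla\times(\ba\times\bn)$. It therefore vanishes on the wall and has $\btau_w^\nu=\ba$.

The fields $\bu_\omega^\nu$ and $p_\omega^\nu$ vanish for $d\ge2\nu$. In the remaining layer, of volume $O(\nu)$, we have $\bu_\omega^\nu=\nu^{-1/2}\gamma(s)\bz+O(1)$ and $p_\omega^\nu=O(1)$. Thus \eqref{H1}--\eqref{H2} hold with limit zero, and $L=0$.

Let $\mathbf f^\nu$ be the residual of these fields in the first equation of \eqref{NS}. Then $\iint\mathbf f^\nu\cdot\bPhi$ is the left side of \eqref{mom} minus the right side. By \eqref{split}, the left side equals $\langle\bx_\perp,\bPhi\rangle$. The right side is
\[
\iint\nu^{-1}\gamma(s)^2\,\bz\otimes\bz:\nabla\bPhi+O(\nu^{1/2})
\ \longrightarrow\ \langle\bz,(\bz\cdot\nabla)\bPhi\rangle
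=-\langle(\bz\cdot\nabla)\bz,\bPhi\rangle=\langle\bx_\perp,\bPhi\rangle ,
\]
where we integrated by parts in the azimuthal angle, whose derivative is $\bz\cdot\nabla$. Hence $\iint\mathbf f^\nu\cdot\bPhi\to0$. \qed

\begin{thebibliography}{99}

\bibitem{BT} C. Bardos and E. S. Titi, Mathematics and turbulence: where do we stand? \emph{J. Turbul.} \textbf{14} (2013), 42--76.

\bibitem{CCT} G.-Q. Chen, G. E. Comi and M. Torres, Cauchy fluxes and Gauss--Green formulas for divergence-measure fields over general open sets. \emph{Arch. Ration. Mech. Anal.} \textbf{233} (2019), 87--166.

\bibitem{Eyink} G. L. Eyink, Josephson--Anderson relation and the classical d'Alembert paradox. \emph{Phys. Rev. X} \textbf{11} (2021), 031054.

\bibitem{FKNNS} E. Feireisl, O. Kreml, \v S. Ne\v casov\'a, J. Neustupa and J. Stebel, Weak solutions to the barotropic Navier--Stokes system with slip boundary conditions in time dependent domains. \emph{J. Differential Equations} \textbf{254} (2013), 125--140; arXiv:1203.1215.

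\bibitem{Folland} G. B. Folland, \emph{Introduction to Partial Differential Equations}, 2nd ed. Princeton University Press, 1995.

\bibitem{Hopf} E. Hopf, Ein allgemeiner Endlichkeitssatz der Hydrodynamik. \emph{Math. Ann.} \textbf{117} (1941), 764--775.

\bibitem{Howe} M. S. Howe, On the force and moment on a body in an incompressible fluid, with application to rigid bodies and bubbles at high and low Reynolds numbers. \emph{Quart. J. Mech. Appl. Math.} \textbf{48} (1995), 401--426.

\bibitem{Huggins} E. R. Huggins, Energy-dissipation theorem and detailed Josephson equation for ideal incompressible fluids. \emph{Phys. Rev. A} \textbf{1} (1970), 332--338.

\bibitem{Kato} T. Kato, Remarks on zero viscosity limit for nonstationary Navier--Stokes flows with boundary. In \emph{Seminar on Nonlinear Partial Differential Equations}, Springer, 1984, 85--98.

\bibitem{Kelliher} J. P. Kelliher, Observations on the vanishing viscosity limit. \emph{Trans. Amer. Math. Soc.} \textbf{369} (2017), 2003--2027.

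\bibitem{QE} H. Quan and G. L. Eyink, Onsager theory of turbulence, the Josephson--Anderson relation, and the d'Alembert paradox. arXiv:2206.05326. (Statements about this and the next two papers refer to the arXiv texts.)

\bibitem{QEmom} H. Quan and G. L. Eyink, Inertial momentum dissipation for viscosity solutions of Euler equations: external flow around a smooth body. arXiv:2206.05325.

\bibitem{QEws} H. Quan and G. L. Eyink, Weak-strong uniqueness and the d'Alembert paradox. arXiv:2502.00993.

\bibitem{QN} L. Quartapelle and M. Napolitano, Force and moment in incompressible flows. \emph{AIAA J.} \textbf{21} (1983), 911--913.

\bibitem{Silhavy} M. \v Silhav\'y, The divergence theorem for divergence measure vectorfields on sets with fractal boundaries. \emph{Math. Mech. Solids} \textbf{14} (2009), 445--455.

\end{thebibliography}
\end{document}
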